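\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\bn}{\omega^\omega}
\newcommand{\omi}{\omega_1}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\rL}{\mathbf L}
\newcommand{\res}{{\restriction}}
\newcommand{\dw}{{\downarrow}}
\newcommand{\fs}[2]{\boldsymbol\Sigma^{#1}_{#2}}
\newcommand{\fp}[2]{\boldsymbol\Pi^{#1}_{#2}}
\newcommand{\fd}[2]{\boldsymbol\Delta^{#1}_{#2}}
\newcommand{\M}{\mathsf M}
\newcommand{\Her}{\mathsf{Her}}
\newcommand{\Inacc}{\mathsf{Inacc}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\rg}{<_{\mathrm{rg}}}
\newcommand{\tl}{\vartriangleleft}
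\newcommand{\tle}{\trianglelefteq}

\title{On hereditary countable cofinality\\ of definable thin orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanovei and Lyubetsky proved that thin subsets of Borel quasi-orders are countably cofinal if they are ROD in the Solovay model, or $\fs12$ with $\omi$ inaccessible to reals. They asked whether such sets can contain chains of uncountable cofinality. We settle this at every level of the Borel hierarchy. In the Solovay model, the statement that \emph{all} subsets of thin ROD sets are countably cofinal is true for $\fp02$ orders. For $\fs02$, $\fs03$ or $\fp03$ orders it is true iff the collapsed cardinal is Mahlo, and for $\fp04$ orders iff it is hyper-Mahlo. For $\fs04$ orders there is a counterexample in ZFC, which is a $\fp11$ chain. For thin $\fs12$ sets we prove the corresponding equivalences in ZFC.
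\end{abstract}

\subsection{Introduction}

Hausdorff's work on orders of growth \cite{h07} produced long chains with the help of the axiom of choice, and raised the problem of how much of this can be done definably. In the Borel case very little can. A Borel linear quasi-order has no strictly increasing $\omi$-sequence \cite{hs}. A Borel partial quasi-order (PQO) which is \emph{thin}, that is, has no perfect antichain, is a countable union of Borel chains \cite{hms}.

Kanovei and Lyubetsky \cite[Theorem 1]{kl}, extending results on chains in \cite{k10,k13}, proved that a thin subset $X$ of a Borel PQO is countably cofinal in three cases: $X$ is $\fs11$; $X$ is real-ordinal definable (ROD) in the Solovay model; or $X$ is $\fs12$ and the hypothesis
\[
\Inacc:\qquad \omi^{\rL[r]}<\omi\ \text{ for every real }r
\]
holds. In the first case they also showed that $X$ contains no chain of uncountable cofinality. They asked, in the introduction of \cite{kl}, whether this is true in the other two cases as well. The difficulty is that the chain need not be definable.

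We determine how far their theorem can be strengthened in this way, and we do so for a stronger conclusion. Call $X$ \emph{hereditarily countably cofinal} if each of its subsets, definable or not, is countably cofinal. This excludes uncountable antichains as well as chains of uncountable cofinality. For a Borel class $\Gamma$, let $\Her(\Gamma)$ be the statement:
\begin{quote}
every thin $\fs12$ set in a PQO of class $\Gamma$ is hereditarily countably cofinal.
\end{quote}

The answer involves a version of the Mahlo rank. For $a\in2^\delta$ define $o(a)$ by recursion on the ordinal $\delta$. If $\delta$ is not a regular uncountable cardinal in $\rL[a]$, put $o(a)=0$. Otherwise $o(a)$ is the least $\beta$ for which there is a club $E\subseteq\delta$, $E\in\rL[a]$, with $o(a\res\gamma)<\beta$ for all $\gamma\in E$. For $1\le\alpha<\omi$ consider the principle
\[
\M_\alpha:\qquad\text{for every }A\in2^{\omi}\text{ there is }\delta<\omi\text{ with }o(A\res\delta)\ge\alpha .
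\]
Thus $\M_1$ says that $\omi$ has no reshaped subset in the sense of coding theory \cite{js,ss}.

\begin{theorem}\label{main}
Let $\Gamma$ be a Borel class.
\begin{enumerate}
\item[\rm(i)] If $\Gamma$ is $\fp01$, $\fd02$ or $\fp02$, then $\Her(\Gamma)$ is equivalent to $\Inacc$.
\item[\rm(ii)] If $\Gamma$ is $\fs02$, $\fd03$, $\fs03$ or $\fp03$, then $\Her(\Gamma)$ is equivalent to $\M_1$.
\item[\rm(iii)] If $\Gamma$ is $\fd04$ or $\fp04$, then $\Her(\Gamma)$ holds iff $\M_\alpha$ holds for all $1\le\alpha<\omi$.
\item[\rm(iv)] If $\Gamma\supseteq\fs04$, then $\Her(\Gamma)$ is false.
\end{enumerate}
Whenever $\Her(\Gamma)$ fails in {\rm(ii)}, {\rm(iii)} or {\rm(iv)}, some PQO of class $\Gamma$ has a $\fp11$ chain which contains a strictly increasing $\omi$-sequence.
\end{theorem}

Our second theorem treats ROD sets. A cardinal $\Omega$ is \emph{hyper-Mahlo} if it is $\alpha$-Mahlo for every $\alpha<\Omega$.

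\begin{theorem}[in the Solovay model]\label{sol}
Let the universe be a $\Coll(\omega,{<}\Omega)$-generic extension of $\rL$, where $\Omega$ is inaccessible in $\rL$. The statement that every thin ROD set in a PQO of class $\Gamma$ is hereditarily countably cofinal is
\begin{enumerate}
\item[\rm(i)] true, if $\Gamma$ is $\fp01$, $\fd02$ or $\fp02$;
\item[\rm(ii)] true iff $\Omega$ is Mahlo in $\rL$, if $\Gamma$ is $\fs02$, $\fd03$, $\fs03$ or $\fp03$;
\item[\rm(iii)] true iff $\Omega$ is hyper-Mahlo in $\rL$, if $\Gamma$ is $\fd04$ or $\fp04$;
\item[\rm(iv)] false, if $\Gamma\supseteq\fs04$.
\end{enumerate}
Each failure is witnessed by a $\fp11$ chain which contains a strictly increasing $\omi$-sequence.
\end{theorem}

So the question of \cite{kl} has a negative answer for Borel PQOs in general, and $\fp04$ is the largest class for which a positive answer is consistent. The two orders which motivate \cite{kl}, eventual domination and the rate of growth order, fall exactly under (ii); see Corollary~\ref{dom}. Later work extends the decomposition theorem of \cite{hms} to $\fp11$ PQOs and beyond \cite{mv}, and studies definable towers \cite{fs}. As far as we know, non-definable subsets of thin $\fs12$ or ROD sets have not been treated.

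The positive halves of both theorems are proved in Sections \ref{s:codes}--\ref{s:p4}. They use the two Borel results quoted at the beginning, and Stern's analysis \cite{st} of definable Borel sets of bounded rank. The main new tools are a splitting lemma (Lemma~\ref{split}) and a descent along the ranks $o(A\res\delta)$ (Lemma~\ref{desc}). The counterexamples are in Sections \ref{s:ex} and \ref{s:d4}, and Section~\ref{s:sol} evaluates $\M_\alpha$ in the Solovay model.

\subsection{Notation}

We work in ZFC. \emph{Reals} are elements of $\bn$. Finite tuples of reals and trees on $\omega$ are identified with reals. We write $[s]$ for the basic open set given by a string $s$, and $[S]$ for the set of branches of a tree $S$. The quantifier $\forall^*$ means ``for comeager many''.

A \emph{PQO} is a reflexive transitive relation $\cle$. We write $x\prec y$ if $x\cle y$ and $y\not\cle x$, and put $\dw Y=\{x:\exists y\in Y\,(x\cle y)\}$. A set $Y$ is
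\begin{description}
\item[\it a chain] if its elements are pairwise comparable;
\item[\it thin] if it has no perfect subset of pairwise incomparable elements;
\item[\it countably cofinal] if $Y\subseteq\dw Y'$ for some countable $Y'\subseteq Y$.
\end{description}

A PQO is \emph{of class $\Gamma$} if its domain $D$ is a Borel set in a Polish space and the relation belongs to $\Gamma$ relative to $D\times D$. We may always assume that $D=\bn$. To see this, pull the order back along a continuous bijection from a closed subset of $\bn$ onto $D$, and extend it by equality. This preserves every class $\Gamma\supseteq\fp01$ and all the properties of subsets considered here.

\subsection{Borel codes in small models}\label{s:codes}

In Sections \ref{s:codes}--\ref{s:p4} \textbf{we assume $\Inacc$}. This holds in the Solovay model. It also follows from $\M_1$, because if $\omi^{\rL[r]}=\omi$ and $A\res\omega$ codes $r$, then $o(A\res\delta)=0$ for all $\delta<\omi$.

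Fix a Borel PQO $\cle$ on $\bn$ and a real $r$ which codes it. We enlarge $r$ when further real parameters are needed. A \emph{small model} is a model $N=\rL[a]$ with $a\in2^{<\omi}$ and $r\in N$. By $\Inacc$, $\omi$ is inaccessible in every small model.

The \emph{codes} of rank $0$ are the strings $s\in\omega^{<\omega}$, suitably tagged, and $B_s=[s]$. Any other code is a set $c$ of codes, and $B_c=\bn\smallsetminus\bigcup_{d\in c}B_d$. Its rank is the least positive ordinal above the ranks of its members. A set is \emph{$N$-Borel} if it is $B_c$ for a code $c\in N$ of rank ${<}\,\omi$. For each $\rho<\omi$, a small model has only countably many codes of rank ${\le}\,\rho$. In particular, $N$-Borel sets are Borel. They are closed under complements, under unions along sets of codes of bounded rank which belong to $N$, and under continuous preimages coded in $N$.

Let $\omega\le\kappa<\omi$. The functions $g\in\kappa^\omega$ which are generic over $N$ for $\Coll(\omega,\kappa)=\kappa^{<\omega}$ form a comeager set, and each $N[g]$ is a small model. An \emph{$N$-name} is a name $\sigma\in N$ for a real in one of these forcing notions. Its \emph{values} are the reals $\sigma[g]$ with $g$ generic over $N$. A \emph{restriction} of $\sigma$ is obtained by passing to the part of the forcing below a condition, which is a copy of the whole forcing. We say that $\sigma,\tau$ \emph{force} a set $R$ if $(\sigma[g],\tau[h])\in R$ whenever $g,h$ are mutually generic over $N$. Mostowski absoluteness and the forcing theorem give the following facts.
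\begin{enumerate}
\item[(N1)] Every nonempty $N$-Borel set contains all values of some $N$-name.
\item[(N2)] If an $N$-Borel set contains a value of $\sigma$, then it contains all values of a restriction of $\sigma$. If it contains a mutually generic pair of values of $\sigma,\tau$, then it is forced by restrictions of $\sigma,\tau$.
\item[(N3)] The tree of the closure $K(\sigma)$ of the set of values of $\sigma$ belongs to $N$. If $\sigma,\tau$ force a closed set $R$, then $K(\sigma)\times K(\tau)\subseteq R$.
\end{enumerate}

The next two lemmas are standard. The second is Stern's argument \cite{st}; see also \cite[Section 5]{csw}.

\begin{lemma}\label{union}
If $X$ is $\Sigma^1_2(r)$, or is ordinal definable from $r$ in the Solovay model, then $X$ is a union of $\rL[r]$-Borel sets.
\end{lemma}

\begin{proof}
In the first case let $S\in\rL[r]$ be the Shoenfield tree of $X$. Then $x\in X$ iff, for some $\kappa,\xi<\omi$, the $\xi$th derivative of the tree $S_x\cap\kappa^{<\omega}$ is nonempty and has no endpoints. For fixed $\kappa,\xi$ this condition is $\rL[r]$-Borel.

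In the second case, by \cite{so}, every $x\in X$ is a value of an $\rL[r]$-name $\sigma$ whose values all lie in $X$. In $\rL[r]$, let $\mathbb B$ be the complete subalgebra generated by the truth values of the statements $s\subset\sigma$. For each $b\in\mathbb B$ choose a code $c_b$ of rank ${<}\,\omi$ such that $b$ is the truth value of $\sigma\in B_{c_b}$. A real $y$ is a value of $\sigma$ iff $\{b:y\in B_{c_b}\}$ is an $\rL[r]$-generic ultrafilter on $\mathbb B$ which evaluates $\sigma$ as $y$. This condition is $\rL[r]$-Borel.
\end{proof}

\begin{lemma}\label{stern}
Let $N$ be small, and let $p\in\kappa^{<\omega}$ force over $N$ that $\dot c$ is a code of rank ${\le}\,\rho$, where $\kappa,\rho<\omi$. Then the set
\[
W(p,\dot c)=\{x:\forall^*g\supset p\ (x\in B_{\dot c[g]})\}
\]
has a code in $N$ of rank ${\le}\,\rho+2$.
\end{lemma}

\begin{proof}
Since $N[x]$ is small, $x\in W(p,\dot c)$ iff $p$ forces $x\in B_{\dot c}$ over $N[x]$. Call $(p,\dot c)$ \emph{decided} if $p$ decides the rank of $\dot c$, and also decides $\dot c$ itself when this rank is $0$. For a decided pair of positive rank, $W(p,\dot c)$ is the complement of the union of the sets $W(q,\dot d)$, where $q\supseteq p$, the name $\dot d$ occurs in $\dot c$, $q$ forces $\dot d\in\dot c$, and $(q,\dot d)$ is decided. So a recursion in $N$ assigns to each decided pair a code for $W(p,\dot c)$ of at most the decided rank. In general, $W(p,\dot c)$ is the intersection of the sets $W(q,\dot c)$ with $q\supseteq p$ and $(q,\dot c)$ decided.
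\end{proof}

We apply this to the two classical theorems on Borel orders. The first consequence is a variant, for Borel PQOs, of \cite[Theorem 2]{kl}.

\begin{lemma}\label{cover}
If $N$ is small, then every thin $N$-Borel set $Z$ is a union of $N$-Borel chains.
\end{lemma}

\begin{proof}
Take $\kappa<\omi$ whose collapse makes the code of $Z$ hereditarily countable. By $\fp11$ absoluteness, $Z$ is thin in every $N[g]$. By \cite[Theorem 5.1]{hms}, there are names $\dot c_n$ forced to be countable codes of chains which cover $Z$. Their ranks are below $(\kappa^+)^N$. By absoluteness again, for each generic $g$ the sets $B_{\dot c_n[g]}$ are chains covering $Z$ in the universe.

Each $W(p,\dot c_n)$ is a chain, because any two of its points lie in $B_{\dot c_n[g]}$ for a common $g$. Every $x\in Z$ belongs to some $W(p,\dot c_n)$, as one sees by taking $g$ generic over $N[x]$. Intersect these sets with $Z$ and apply Lemma~\ref{stern}.
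\end{proof}

\begin{lemma}\label{interp}
There are an ordinal $\rho_0<\omi$ and a map $a\mapsto Q(a)$, whose values are countable sets of reals, such that the following holds for every small $N=\rL[a]$ and every $N$-Borel chain $C$.
\begin{enumerate}
\item[\rm(a)] $\dw C$ has a code in $N$ of rank ${\le}\,\rho_0$, and $Q(a)$ contains a cofinal subset of $\dw C$.
\item[\rm(b)] If $B$ is a downward closed $N$-Borel set, $x\in C\cap B$ and $y\in C\smallsetminus B$, then $x\cle b\cle y$ for some $b\in Q(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a collapse extension $N[g]$ where $C$ has a countable code, $C$ has a countable cofinal subset by \cite{hs}. By $\fp11$ absoluteness this subset is cofinal in $C$ in the universe. Thus $\dw C$ is a countable union of sections of $\cle$, and has a code in $N[g]$ whose rank is bounded in terms of $\cle$ alone. If $\dot c$ is a name for this code, then $\dw C=W(\varnothing,\dot c)$, so Lemma~\ref{stern} provides $\rho_0$.

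Hence, for fixed $N$, there are only countably many sets $\dw C$. Choose a countable cofinal subset of each, and let $Q(a)$ be the union. For (b), apply (a) to the chain $C\cap B$, which lies below $y$.
\end{proof}

By Lemma~\ref{union}, the next theorem contains the positive half of Theorem~\ref{main}. Its proof occupies the next four sections.

\begin{theorem}\label{pos}
Assume $\Inacc$, and let $X$ be a thin union of $\rL[r]$-Borel sets. Then $X$ is hereditarily countably cofinal in each of the following cases:
\begin{enumerate}
\item[\rm(I)] $\cle$ is $\fp02$;
\item[\rm(II)] $\cle$ is $\fs03$ or $\fp03$, and $\M_1$ holds;
\item[\rm(III)] $\cle$ is $\fp04$, and $\M_\alpha$ holds for all $1\le\alpha<\omi$.
\end{enumerate}
\end{theorem}

\subsection{Splitting lemma}\label{s:split}

Call the $\rL[r]$-Borel chains \emph{basic}. By Lemma~\ref{cover}, they cover $X$. \textbf{Suppose that some $Y\subseteq X$ is not countably cofinal}, and put $I=\dw Y$. For a set $Q$ of reals let
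\[
T(Q)=\{x:\forall b\in Q\ [(x\cle b\Rightarrow b\notin I)\land(b\cle x\Rightarrow b\in I)]\}.
\]
These are the points which lie on the boundary of $I$ as far as $Q$ can tell. The set $T(Q)$ shrinks as $Q$ grows, and it is $N$-Borel if $Q$ and $Q\cap I$ belong to $N$. Moreover:
\begin{enumerate}
\item[(T1)] there are no $x,y\in T(Q)$ and $b\in Q$ with $x\cle b\cle y$;
\item[(T2)] if $Q$ is countable, then $T(Q)$ meets $Y$.
\end{enumerate}
The first is immediate. For the second, choose an element of $Y$ above each $b\in Q\cap I$. These elements are not cofinal in $Y$, and any $y\in Y$ below none of them belongs to $T(Q)$.

\begin{lemma}\label{two}
For every countable $Q$ there is a basic chain $C$ such that $C\cap T(Q)$ contains points $x\prec y$.
\end{lemma}

\begin{proof}
Let $N=\rL[a]$ be a small model containing $Q$ and $Q\cap I$. Take $y\in Y\cap T(Q\cup Q(a))$ and a basic chain $C\ni y$. If the $N$-Borel chain $C\cap T(Q)$ has no strictly increasing pair, then its downward closure is $\dw\{y\}$. Lemma~\ref{interp}(a) then gives $b\in Q(a)$ with $y\cle b\cle y$, contrary to (T1).
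\end{proof}

In particular the Borel relation $\prec$ is nonempty. Fix a continuous map $u\mapsto(u^-,u^+)$ from $\bn$ onto $\prec$, and let $r$ code it. Put
\[
Z^{(2)}=\{u:u^-,u^+\in Z\},\qquad u\ll v\iff u^+\cle v^- .
\]
The relation $\ll$ has the Borel class of $\cle$. It is disjoint from its converse $\gg$, since $u\ll v\ll u$ would give $u^-\prec u^+\cle v^-\prec v^+\cle u^-$.

\begin{lemma}[splitting lemma]\label{split}
Let $N=\rL[a]$ be small and $C$ a basic chain. Let $U,U'\subseteq C^{(2)}$ be $N$-Borel sets which both meet $T(Q(a))^{(2)}$. Then there are $N$-names $\sigma,\tau$, with values in $U,U'$ respectively, which force $\ll$. By symmetry, the same holds for $\gg$.
\end{lemma}

\begin{proof}
Consider the codes in $N$ of rank ${\le}\,\rho_0$ which define downward closed sets. They form a set in $N$. Indeed, by $\fp11$ absoluteness, a code has this property iff a large enough collapse forces over $N$ that it does. Let $Z$ consist of the pairs $(u,v)\in U\times U'$ such that each of these downward closed sets contains all or none of $u^-,u^+,v^-,v^+$. Then $Z$ is $N$-Borel, and it is nonempty by Lemma~\ref{interp}(b) and (T1). Let $(\sigma,\tau)$ be an $N$-name for an element of $Z$.

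By (N2), it suffices to find mutually generic $g,h$ with $\sigma[g]\ll\tau[h]$. Suppose there are none. As $C$ is a chain, we then have $\tau[h]^-\prec\sigma[g]^+$ for all mutually generic $g,h$. The set
\[
C'=\{y\in C:\forall^*g\ (y\prec\sigma[g]^+)\}
\]
is an initial segment of $C$, and it is $N$-Borel by Lemma~\ref{stern}. By Lemma~\ref{interp}(a), $\dw C'$ is one of the sets in the definition of $Z$. For every generic $h$ we have $\tau[h]^-\in C'$, and therefore $\sigma[h]^+\in C\cap\dw C'=C'$. Thus
\[
\forall^*h\,\forall^*g\ (\sigma[h]^+\prec\sigma[g]^+).
\]
By the Kuratowski--Ulam theorem, some pair $g,h$ satisfies both this inequality and its reverse, a contradiction.
\end{proof}

Cuts defined by category quantifiers are used in a similar way in \cite{mv}.

If $\cle$ is $\fp0{k+1}$, where $k=1,2,3$, we fix $\fs0k$ sets $R_n\subseteq\bn\times\bn$, $n<\omega$, such that
\begin{equation}\label{Rn}
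\textstyle\bigcap_nR_n=\varnothing,\quad\text{and each $R_n$ includes $\ll$ or includes $\gg$.}
\end{equation}
We let $r$ code these sets together with their $\fs0k$ representations. For any given $n$, the splitting lemma then provides names which force $R_n$.

\subsection{Thin suborders of $\fp02$ PQOs}\label{s:p2}

Call a pair $(K,K')$ of closed sets \emph{large} if
\begin{equation}\label{large}
\begin{gathered}
\text{for every countable $Q$ there is a basic chain $C$}\\
\text{such that both $K$ and $K'$ meet $(C\cap T(Q))^{(2)}$.}
\end{gathered}
\end{equation}
The pair $(\bn,\bn)$ is large by Lemma~\ref{two}.

\begin{proof}[Proof of Theorem \ref{pos}\,{\rm(I)}]
Here the sets $R_n$ are open. We claim that if $([s],[t])$ is large and $n<\omega$, then $s,t$ have proper extensions $s',t'$ such that $([s'],[t'])$ is large and $[s']\times[t']\subseteq R_n$.

Suppose not. For each pair of proper extensions with $[s']\times[t']\subseteq R_n$, choose a countable set witnessing the failure of \eqref{large}, and let $Q$ be the union of these sets. Let $N=\rL[a]$ be a small model containing $Q$ and $Q\cap I$. Apply the largeness of $([s],[t])$ to $Q\cup Q(a)$, obtaining a basic chain $C$. Lemma~\ref{split} applies to the intersections of $[s]$ and $[t]$ with $(C\cap T(Q))^{(2)}$. It gives points $u,v$ in these two sets with $(u,v)\in R_n$. Long enough initial segments $s'\subset u$ and $t'\subset v$ now contradict the choice of $Q$.

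Applying the claim for $n=0,1,\dots$, we get a point of $\bigcap_nR_n$, contrary to \eqref{Rn}.
\end{proof}

\subsection{Thin suborders of $\fs03$ and $\fp03$ PQOs}\label{s:p3}

The following construction serves both remaining cases. Let $\chi$ be a large regular cardinal. By recursion, choose a continuous increasing chain of countable elementary submodels $\gM_\xi$ of $\mathbf H_\chi$, $\xi<\omi$, and a sequence $A\in2^{\omi}$. Writing $P_\xi=\gM_\xi\cap\bn$, we require that
\begin{itemize}
\item $\gM_0$ contains $r$, $I$ and the map $a\mapsto Q(a)$;
\item $A\res[\omega\xi,\omega\xi+\omega)$ codes an enumeration of $P_\xi$, with the elements of $I$ marked;
\item $A\res(\omega\xi+\omega)\in\gM_{\xi+1}$.
\end{itemize}
Put $N_\delta=\rL[A\res\delta]$, and call $\delta<\omi$ \emph{good} if $o(A\res\delta)\ge1$.

\begin{lemma}\label{good}
Let $\delta$ be good. Then:
\begin{enumerate}
\item[\rm(a)] $N_\delta$ is small, $\delta=\omi^{N_\delta}$, $P_\delta=\bn\cap N_\delta$, and $T(P_\delta)$ is $N_\delta$-Borel;
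\item[\rm(b)] $Q(A\res\gamma)\subseteq P_\delta$ whenever $\gamma<\delta$ is good;
\item[\rm(c)] if $\mathcal I\subseteq P_\delta$ and $\mathcal I\in N_\delta$, then $\mathcal I\cap P_\gamma\in N_\gamma$ for all $\gamma$ in some club $E\subseteq\delta$, $E\in N_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta$ is an uncountable cardinal of $N_\delta$, we have $\omega\delta=\delta$. So the sequence $\langle P_\xi,P_\xi\cap I\rangle_{\xi\le\delta}$ belongs to $N_\delta$, and each $P_\xi$ with $\xi<\delta$ is countable there. Since $P_{\xi+1}$ contains a code of $\xi$, we get $\delta=\omi^{N_\delta}$. By condensation, every real of $N_\delta$ lies in some $\rL_\xi[A\res\gamma]$ with $\xi,\gamma<\delta$. This set is a countable element of $\gM_\delta$, hence a subset of it. This proves (a), and the last argument also applies to $Q(A\res\gamma)$, giving (b).

For (c), argue in $N_\delta$. For club many $\gamma<\delta$ there is a countable elementary submodel of $\rL_{\omega_2}[A\res\delta]$ which contains $\mathcal I$ and $A\res\delta$, meets $\delta$ in $\gamma$, and has $P_\gamma$ as its set of reals. Its transitive collapse is a level of $\rL[A\res\gamma]$ and contains $\mathcal I\cap P_\gamma$.
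\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}\,{\rm(II)}]
By $\M_1$ there is a good $\delta$. Put $N=N_\delta$.

\medskip
\textbf{Case A:} $\cle$ is $\fp03$, so the sets $R_n$ are $F_\sigma$. Let $(K,K')$ be a large pair coded in $N$, and let $n<\omega$. Apply \eqref{large} to $P_\delta\cup Q(A\res\delta)$, obtaining a basic chain $C$, and put $Z=(C\cap T(P_\delta))^{(2)}$. Lemma~\ref{split} gives $N$-names $\sigma,\tau$, with values in $K\cap Z$ and $K'\cap Z$, which force $R_n$. After restriction, they force a closed subset of $R_n$, and the first $n$ terms of each are decided. By (N3),
\[
K(\sigma)\times K(\tau)\subseteq R_n\cap(K\times K').
\]

The pair $(K(\sigma),K(\tau))$ is coded in $N$, so it belongs to $\gM_\delta$ by Lemma~\ref{good}(a). If it were not large, a countable witness $Q$ could be found in $\gM_\delta$, and then $Q\subseteq P_\delta$. This is impossible, as both sets meet $Z$. So the pair is large, and the step can be repeated. Doing this for $n=0,1,\dots$ produces a point of $\bigcap_nR_n$, contrary to \eqref{Rn}.

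\medskip
\textbf{Case B:} $\cle$ is $\fs03$. The argument is modelled on the proof that $\fs03$ equivalence relations are pinned \cite[Chapter 17]{kb}. We may assume that $r$ codes a sequence of $G_\delta$ sets with union $\cle$.

By (T2) and (N1), there are a basic chain $C$ and an $N$-name $\sigma$ with values in $C\cap T(P_\delta)$. Take mutually generic $g_0,\dots,g_4$, numbered so that the points $y_i=\sigma[g_i]$ satisfy $y_0\cle\dots\cle y_4$. For $i<4$, let $G_i$ be one of our $G_\delta$ sets containing $(y_i,y_{i+1})$. Choose $p_i\subset g_i$ so that the corresponding restrictions $\sigma_i,\sigma_{i+1}$ force $G_i$ for each $i<4$. Put $K_i=K(\sigma_i)$.

The points $\sigma[h]$, with $h\supset p_1$ generic over $N[g_0]$, are dense in $K_1$ and belong to the $G_\delta$ set $\{c:(y_0,c)\in G_0\}$. So $y_0\cle c$ for comeager many $c\in K_1$. Treating $G_1,G_2,G_3$ in the same way, we obtain
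\[
\forall^*c\in K_1\ (y_0\cle c\cle y_2),\qquad\forall^*c\in K_3\ (y_2\cle c\cle y_4).
\]
Hence the set
\[
\{b:\forall^*c\in K_1\,(c\cle b)\ \land\ \forall^*c\in K_3\,(b\cle c)\}
\]
contains $y_2$. It belongs to $\gM_\delta$, so it also contains some $b\in P_\delta$. Then $y_0\cle b\cle y_4$, contrary to (T1).
\end{proof}

\subsection{Thin suborders of $\fp04$ PQOs}\label{s:p4}

We turn to \textbf{Theorem \ref{pos}\,(III)}, keeping the notation of Section~\ref{s:p3}. Forcing a $G_\delta$ set is not a property of the closures $K(\sigma),K(\tau)$, so we cannot stay in one model $N_\delta$ as in Case A. Instead, each step will take us to a smaller good ordinal.

Write $R_n=\bigcup_mG_{nm}$ and $G_{nm}=\bigcap_kO_{nmk}$, where the sets $O_{nmk}$ are open and coded by $r$. A \emph{node} is a triple $(s,t,e)$ of strings in $\omega^{<\omega}$ such that $|s|,|t|\ge|e|$ and
\[
[s]\times[t]\subseteq O_{i,e(i),k}\quad\text{for all }i,k<|e|.
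\]
Its \emph{successors} are the nodes $(s',t',e')$ which extend it coordinatewise and satisfy $|e'|=|e|+1$. An infinite path would give a point of $\bigcap_nR_n$. So the successor relation is well-founded, and each node $\nu$ has a rank $\|\nu\|<\omi$.

Let $\nu_0$ be the triple of empty strings. By hypothesis there is $\delta_0<\omi$ with
\begin{equation}\label{d0}
o(A\res\delta_0)>1+\|\nu_0\|.
\end{equation}
Let $C$ be a basic chain given by Lemma~\ref{two} for $Q=P_{\delta_0}$, and put $Z_\delta=(C\cap T(P_\delta))^{(2)}$. Say that a good $\delta$ \emph{realizes} a node $(s,t,e)$ if there are $N_\delta$-names $\sigma,\tau$, with values in $Z_\delta\cap[s]$ and $Z_\delta\cap[t]$, which force $G_{i,e(i)}$ for every $i<|e|$. By (N1), $\delta_0$ realizes $\nu_0$.

\begin{lemma}\label{desc}
If $\delta$ realizes a node, then there is a club $E\subseteq\delta$, $E\in N_\delta$, such that every good $\gamma\in E$ realizes a successor of that node.
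\end{lemma}

\begin{proof}
Let $\sigma,\tau$ witness that $\delta$ realizes $(s,t,e)$, and put $n=|e|$. Let $\mathcal I$ be the set of trees $S\in N_\delta$ on $\omega$ such that $[S]$ contains no value of $\sigma$. Define $\mathcal J$ in the same way from $\tau$. Both sets belong to $N_\delta$ by the definability of forcing. By Lemma~\ref{good}(c), there is a club $E\in N_\delta$ such that $\mathcal I\cap P_\gamma$ and $\mathcal J\cap P_\gamma$ belong to $N_\gamma$ for all $\gamma\in E$.

Fix a good $\gamma\in E$. The sets
\[
U=(Z_\gamma\cap[s])\smallsetminus\bigcup_{S\in\mathcal I\cap P_\gamma}[S],\qquad
U'=(Z_\gamma\cap[t])\smallsetminus\bigcup_{S\in\mathcal J\cap P_\gamma}[S]
\]
are $N_\gamma$-Borel. They contain the values of $\sigma$ and of $\tau$ respectively, so they meet $T(Q(A\res\gamma))^{(2)}$ by Lemma~\ref{good}(b). Lemma~\ref{split} gives $N_\gamma$-names $\sigma',\tau'$ with values in $U,U'$ which force $R_n$. After restriction, they force $G_{nm}$ for some $m$.

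We claim that $\sigma',\tau'$ also force each set $O=O_{i,e(i),k}$ with $i<n$ and $k<\omega$. Otherwise some restrictions $\sigma'',\tau''$ force the complement of $O$, and then $K(\sigma'')\times K(\tau'')$ is disjoint from $O$. The tree of $K(\sigma'')$ belongs to $P_\gamma$. Since $K(\sigma'')$ meets $U$, this tree is not in $\mathcal I$. By (N2), $K(\sigma'')$ therefore contains all values of a restriction of $\sigma$. Likewise, $K(\tau'')$ contains all values of a restriction of $\tau$. This is impossible, because $\sigma,\tau$ force $O$.

Let $e'$ be $e$ followed by $m$. A mutually generic pair of values of $\sigma',\tau'$ lies in $\bigcap_{i\le n}G_{i,e'(i)}$. So it has initial segments $s',t'$ for which $(s',t',e')$ is a successor of $(s,t,e)$. Restricting the names once more, we see that $\gamma$ realizes this node.
\end{proof}

We now show by induction on $\|\nu\|$ that $o(A\res\delta)\le1+\|\nu\|$ whenever $\delta$ realizes $\nu$. Let $E$ be the club of Lemma~\ref{desc}, and let $\gamma\in E$. Either $o(A\res\gamma)=0$, or $\gamma$ realizes a node of smaller rank. In both cases $o(A\res\gamma)<1+\|\nu\|$, which gives the required bound.

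For $\delta_0$ and $\nu_0$ this contradicts \eqref{d0}. The proof of Theorem~\ref{pos} is complete.\qed

\subsection{Counterexamples of classes $\fp01$, $\fs02$ and $\fs04$}\label{s:ex}

From now on $\Inacc$ is not assumed.

\begin{example}[$\fp01$, if $\Inacc$ fails]\label{ex1}
If $\omi^{\rL[r]}=\omi$, then there is an uncountable $\fp11$ set with no perfect subset; see \cite[Chapter 25]{j}. Ordered by equality, it is thin and not countably cofinal.\qed
\end{example}

\begin{example}[$\fs02$, if $\M_1$ fails]\label{ex2}
For sequences of positive integers, let $x\rg y$ mean that $y(n)/x(n)\to\infty$. Recall the classical interpolation property: if $l_i\rg u_j$ for all $i,j<\omega$, then some $z$ satisfies $l_i\rg z\rg u_j$ for all $i,j$. One can take $z(n)=k_n\max_{i\le k_n}l_i(n)$, where $k_n\to\infty$ slowly enough.

Call $t\in2^\delta$, $\delta<\omi$, \emph{reshaped} if each $\gamma\le\delta$ is countable in $\rL[t\res\gamma]$. By recursion, assign to every reshaped $t$ the least quadruple
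\[
l^0_t\rg u^0_t\rg l^1_t\rg u^1_t,
\]
in the canonical wellordering of $\rL[t]$, which lies strictly between $l^{t(\xi)}_{t\res\xi}$ and $u^{t(\xi)}_{t\res\xi}$ for all $\xi<\delta$. It exists because the earlier intervals form a nested sequence which belongs to $\rL[t]$ and is countable there.

If $t'$ properly extends $t$, then $l^0_t\rg l^0_{t'}$. If $t,t'$ extend $s^\frown0,s^\frown1$ respectively, then $l^0_t\rg u^0_s\rg l^1_s\rg l^0_{t'}$. So $X_0=\{l^0_t:t\text{ is reshaped}\}$ is a chain. It is $\Sigma_1$ over the hereditarily countable sets, hence $\Sigma^1_2$.

We pass to a $\Pi^1_1$ set by the device of \cite[Example 5]{kl}. By uniformization, $X_0$ is the domain of a function $P$ with values in $2^\omega$ and with a $\Pi^1_1$ graph. Then $X=\{2x+P(x):x\in X_0\}$ is $\Pi^1_1$, and the map $x\mapsto2x+P(x)$ preserves $\rg$. So $X$ is a chain for $\rg$, and therefore for eventual domination, which is a $\fs02$ PQO.

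Let $A$ witness the failure of $\M_1$. If some $\delta<\omi$ were uncountable in $\rL[A\res\delta]$, then $\gamma=\omi^{\rL[A\res\delta]}\le\delta$ would satisfy $o(A\res\gamma)\ge1$. So every $A\res\delta$ is reshaped, and the points $l^0_{A\res\delta}$ give a strictly increasing $\omi$-sequence in $X$.\qed
\end{example}

Reshaping was needed above to select a code of the past at each limit step. The remaining examples admit all such codes at once, and compare them.

Identify each real $p$, by a fixed homeomorphism, with a triple consisting of a sequence of reals $\langle p_n\rangle_{n<\omega}$, a set $S_p\subseteq\omega$, and a real called the \emph{label} of $p$. Put
\[
H(p)=\{p_n:n\in S_p\},\qquad\bar H(p)=H(p)\cup\{p\}.
\]
Write $e\tl p$ for $e\in H(p)$, and $e\tle p$ for $e\in\bar H(p)$. Quantifiers over $\bar H(p)$ are number quantifiers.

Call $p$ \emph{coherent} if $\bar H(p)$ is closed under $\tl$-predecessors and is strictly linearly ordered by $\tl$. Call $p$ \emph{well-founded} if, in addition, this is a wellordering. The first condition is Borel and the second is $\Pi^1_1$. Both pass to predecessors. If $p$ is coherent and $e,q\tle p$, then $e\tle q$ iff $H(e)\subseteq H(q)$.

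A \emph{history} is a sequence of reals $h=\langle h_\xi\rangle_{\xi<\delta}$ with $H(h_\xi)=\{h_\eta:\eta<\xi\}$ for all $\xi$. By induction, its terms are distinct and well-founded.

\begin{lemma}\label{order}
Let $D$ be a set of coherent reals, closed under $\tl$-predecessors. Let $\lessdot$ be a strict partial order on $D$ such that, whenever $d\lessdot q$,
\begin{enumerate}
\item[\rm(a)] $H(d)\subseteq H(q)$;
\item[\rm(b)] if $e\tl q$ and $H(d)\subseteq H(e)$, then $d\lessdot e'$ for some $e'\tle e$.
\end{enumerate}
Then the relation
\begin{equation}\label{ord}
a\prec b\iff a\tl b\ \lor\ \exists d\tle a\ \exists q\tle b\ (d\lessdot q)
\end{equation}
is a strict partial order on $D$. Suppose further that $X\subseteq D$ consists of well-founded reals and is closed under predecessors, and that any distinct $d,q\in X$ with $H(d)=H(q)$ are $\lessdot$-comparable. Then $X$ is a chain.
\end{lemma}

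\begin{proof}
Conditions (a) and (b) imply:
\begin{equation}\label{cc}
\text{if $d\lessdot q$, $e\tle q$ and $H(e)=H(d)$, then $d\lessdot e$.}
\end{equation}
Indeed, an element $e'\tle e$ with $H(e)\subseteq H(e')$ equals $e$. Consequently:
\begin{equation}\label{apart}
\text{if $d\lessdot q$ and $b\in D$, then $d$ and $q$ are not both in $\bar H(b)$.}
\end{equation}
Otherwise $d\tle q$ by (a), and \eqref{cc} gives $d\lessdot d$. In particular $\prec$ is irreflexive.

Let $a\prec b\prec c$. If $b\tl c$, then clearly $a\prec c$. So let $d'\tle b$, $q'\tle c$ and $d'\lessdot q'$. If $d'\tle a$ we are done, so assume otherwise. If $a\tl b$, then $a\in H(d')\subseteq H(q')$, and so $a\tl c$.

There remains the case where $d\lessdot q$ for some $d\tle a$ and $q\tle b$. Then $H(d)$ is an initial segment of $\bar H(b)$ which omits $d'$, so $H(d)\subseteq H(d')$. By (b) we may assume that $q\tle d'$. If $q=d'$, then $d\lessdot q'$. If $q\tl d'$, then $q\tl q'\tle c$. In both cases $a\prec c$.

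Finally, let $a,b\in X$, with neither $a\tle b$ nor $b\tle a$. Let $d$ and $q$ be the least elements of $\bar H(a)\smallsetminus\bar H(b)$ and $\bar H(b)\smallsetminus\bar H(a)$. Then $d\ne q$ and $H(d)=H(q)$, so $a$ and $b$ are comparable.
\end{proof}

\begin{example}[$\fs04$, in ZFC]\label{ex3}
Let $D$ be the set of all coherent reals, and let $d\lessdot q$ iff $H(d)=H(q)$ and $d\lex q$. Condition (a) is clear and (b) is vacuous. Since $\lessdot$ is $\fp03$, the order \eqref{ord} and its reflexive closure are of class $\fs04$. By Lemma~\ref{order}, the $\Pi^1_1$ set of all well-founded reals is a chain. By the axiom of choice there is a history of length $\omi$, and it is a strictly increasing sequence in this chain.\qed
\end{example}

This completes the proof of parts (i), (ii) and (iv) of Theorem~\ref{main}.

\subsection{A counterexample of class $\fd04$}\label{s:d4}

To finish \textbf{Theorem \ref{main}\,(iii)}, suppose that $\alpha<\omi$ and $A\in2^{\omi}$ satisfy $o(A\res\delta)<\alpha$ for all $\delta<\omi$. We use these ranks to locate the splitting point of two histories without the outer existential quantifier in \eqref{ord}.

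Fix an infinite countable ordinal $\lambda\ge1+\alpha$, and a wellordering $w$ of $\omega$ of type $\lambda$. We code ordinals below $\lambda$ by integers through $w$. Read the label of a real $p$ as a list consisting of a bit $\varepsilon(p)$, an ordinal $\ell(p)<\lambda$, and maps $\varphi^\beta:\omega\to\omega$ for $\beta<\lambda$. Call $p$ \emph{proper} if, whenever $\ell(p)\le\beta<\lambda$, the rule $p_n\mapsto p_{\varphi^\beta(n)}$, $n\in S_p$, defines a function
\[
f^\beta_p:H(p)\to H(p).
\]
In this section $\beta$ and $\mu$ range over $\lambda$.

\medskip
\textbf{The order.} Let $D$ consist of the coherent reals $a$ such that every $p\tle a$ is proper and the following condition holds.
\begin{enumerate}
\item[$(\dagger)$] If $e\tl q\tle a$ and $\beta\ge\ell(q)$, then there is $e'\tle e$ such that $H(e')$ is the largest initial segment of $H(e)$ closed under all $f^\mu_q$ with $\mu\ge\beta$. Moreover $\ell(e')<\beta$, and $f^\mu_{e'}\subseteq f^\mu_q$ for all $\mu\ge\beta$.
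\end{enumerate}
A real belongs to that largest segment iff everything obtained from it in finitely many steps, by applying these functions and passing to predecessors, lies in $H(e)$. So $D$ is Borel. It is closed under predecessors. For $d,q\in D$ define
\begin{align*}
d\sqsubseteq q&\iff\ell(q)\le\ell(d)\ \land\ \forall\beta\ge\ell(d)\ (f^\beta_d\subseteq f^\beta_q),\\
d\lessdot q&\iff d\sqsubseteq q\ \land\ (q\not\sqsubseteq d\ \lor\ d\lex q).
\end{align*}
Then $\sqsubseteq$ is a PQO of class $\fp03$, so $\lessdot$ is a strict partial order of class $\fd04$.

Condition (a) of Lemma~\ref{order} is clear. For (b), apply $(\dagger)$ with $\beta=\ell(d)$. The initial segment $H(d)$ of $H(e)$ is closed under all $f^\mu_q$ with $\mu\ge\beta$. Hence $H(d)\subseteq H(e')$, and $f^\mu_d\subseteq f^\mu_{e'}$ for these $\mu$. Since $\ell(e')<\ell(d)$, we get $d\lessdot e'$. Let $\prec$ be the resulting order \eqref{ord}.

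\begin{lemma}
The reflexive closure of $\prec$ is of class $\fd04$.
\end{lemma}

\begin{proof}
It is $\fs04$ by \eqref{ord}. For $a,b\in D$, call $(p,q)$ a \emph{candidate} if
\begin{itemize}
\item $p\in\bar H(a)\smallsetminus\bar H(b)$, $q\in\bar H(b)\smallsetminus\bar H(a)$, and $\ell(q)\le\ell(p)$;
\item $f^\beta_p$ and $f^\beta_q$ agree on $H(p)\cap H(q)$ for all $\beta\ge\ell(p)$.
\end{itemize}
For fixed indices of $p$ and $q$, this is a $\fp02$ condition on $a,b$. We claim that the second disjunct of \eqref{ord} is equivalent to the following statement.
\begin{enumerate}
\item[$(*)$] There is a candidate, and for every candidate $(p,q)$, either $p\lessdot q$ or there is a candidate $(p',q')$ with $\ell(p')<\ell(p)$.
\end{enumerate}
As $(*)$ is $\fp04$, this will prove the lemma. If $(*)$ holds, then a candidate with least $\ell(p)$ satisfies $p\lessdot q$.

Conversely, let $d\tle a$, $q_0\tle b$ and $d\lessdot q_0$. By (a) and \eqref{apart}, $\bar H(a)\cap\bar H(b)=H(d)$, and $(d,q_0)$ is a candidate. Let $(p,q)$ be any candidate. Then $d\tle p$ and $H(p)\cap H(q)=H(d)$. By the agreement condition, $H(d)$ is closed under all $f^\beta_p$ with $\beta\ge\ell(p)$.

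If $d\tl p$, then $(\dagger)$, applied to $d\tl p$ and $\beta=\ell(p)$, gives $\ell(d)<\ell(p)$, as required. If $d=p$, then $d\sqsubseteq q$, so $d\lessdot q$ unless $q\sqsubseteq d$. In the latter case $H(q)=H(d)\subseteq H(q_0)$, so $q\tle q_0$, and $d\lessdot q$ by \eqref{cc}.
\end{proof}

\textbf{The chain.} We have to choose the functions $f^\beta_p$ canonically and coherently. For this we use Skolem hulls, as in Jensen's constructions of club sequences in $\rL$.

Let $h$ be a history of length $\delta<\omi$, viewed as a subset of $\delta\times\omega\times\omega$. Every $\xi<\delta$ is countable in $\rL[w,h]$, because $h_\xi$ enumerates the earlier terms. A \emph{closure point} of a map $g:\delta\to\delta$ is an ordinal $\gamma<\delta$, possibly $0$, with $g[\gamma]\subseteq\gamma$. Call $g$ \emph{$\beta$-valid} if $\ell(h_\gamma)<\beta$ for all its closure points $\gamma$. If $\delta$ is countable in $\rL[w,h]$, then this model contains a map with no nonzero closure point. One can take a constant map if $\delta$ is a successor, and the map to the next term of a cofinal $\omega$-sequence if $\delta$ is a limit.

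\begin{lemma}\label{canon}
There is a partial function $F$, whose graph is $\Sigma_1$ in $w$ over the hereditarily countable sets, with the following properties. The value $F(h,\beta)$ is defined iff $\rL[w,h]$ contains a $\beta$-valid map. In that case $F(h,\beta)$ is $\beta$-valid, and $F(h\res\gamma,\beta)=F(h,\beta)\res\gamma$ for each of its closure points $\gamma$.
\end{lemma}

\begin{proof}
Let $\theta>\delta$ be least such that $\rL_\theta[w,h]$ satisfies ZF without the power set axiom and contains a $\beta$-valid map. By condensation, $\theta<\omi$. Let $E$ be the set of $\gamma<\delta$ such that the Skolem hull of $\gamma\cup\{w,h\}$ in $\rL_\theta[w,h]$ meets $\delta$ in $\gamma$. This set is closed in $\delta$.

If $\delta$ is a nonzero limit ordinal and $E$ is cofinal in it, let $F(h,\beta)$ send $\xi$ to the least element of $E$ above $\xi$. Otherwise $\delta$ is not $\omi^{\rL[w,h]}$, so it is countable in $\rL[w,h]$. Then let $F(h,\beta)$ be the least map in $\rL[w,h]$ with no nonzero closure point. This definition can be verified in any sufficiently large countable level of $\rL[w,h]$, so it is $\Sigma_1$.

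Let $\gamma$ be a closure point of $F(h,\beta)$. If $\gamma=0$, then $\ell(h_0)<\beta$ because a valid map exists, and $F(\varnothing,\beta)=\varnothing$. Otherwise we are in the first case, and $\gamma$ is a limit point of $E$. The hull of $\gamma\cup\{w,h\}$ contains a $\beta$-valid map, and $\gamma$ is closed under it, so $\ell(h_\gamma)<\beta$. The hull collapses to some $\rL_{\bar\theta}[w,h\res\gamma]$. By elementarity, $\bar\theta$ and $E\cap\gamma$ are the ordinal and the set which our definition attaches to $(h\res\gamma,\beta)$. Hence $F(h\res\gamma,\beta)=F(h,\beta)\res\gamma$.
\end{proof}

Call a proper well-founded real $p$ \emph{canonical} if, for the history $h$ which enumerates $H(p)$ and for every $\beta\ge\ell(p)$, the map $F(h,\beta)$ is defined and
\[
f^\beta_p(h_\xi)=h_{F(h,\beta)(\xi)}\quad\text{for all }\xi.
\]
Let $X$ be the set of $a\in D$ such that all $p\tle a$ are canonical. This set is $\Sigma^1_2(w)$. If $d,q\in X$, $H(d)=H(q)$ and $\ell(q)\le\ell(d)$, then $d\sqsubseteq q$. So $X$ is a chain by Lemma~\ref{order}.

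\medskip
\textbf{The $\omi$-sequence.} We construct a history $\langle h_\delta\rangle_{\delta<\omi}$ of canonical reals such that
\[
\varepsilon(h_\delta)=A(\delta),\qquad\ell(h_0)=0,\qquad\ell(h_\delta)=1+o(A\res\delta)\ \text{ for }\delta>0.
\]
The choice of $h_0$ is trivial. Suppose that $h=\langle h_\xi\rangle_{\xi<\delta}$ is given, where $\delta>0$, and put $\beta=1+o(A\res\delta)$. By Lemma~\ref{canon}, it suffices to find a $\beta$-valid map in $\rL[w,h]$, since such a map is $\mu$-valid for all $\mu\ge\beta$.

If $\delta$ is countable in $\rL[w,h]$, take a map with no nonzero closure point. Otherwise $\delta=\omi^{\rL[w,h]}$. As $A\res\delta\in\rL[w,h]$, the ordinal $\delta$ is then regular and uncountable in $\rL[A\res\delta]$. That model contains a club of ordinals $\gamma$ with $o(A\res\gamma)<o(A\res\delta)$, and the map to the next point of this club is $\beta$-valid.

To check $(\dagger)$, let $e=h_\eta$, $q=h_\delta$ and $\beta\ge\ell(q)$, where $\eta<\delta$. Let $\gamma\le\eta$ be the largest ordinal closed under all maps $F(\langle h_\xi\rangle_{\xi<\delta},\mu)$ with $\mu\ge\beta$. By Lemma~\ref{canon}, $e'=h_\gamma$ is as required. Thus the reals $h_\delta$ form a strictly increasing $\omi$-sequence in $X$.

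Finally, write $X$ as the projection of a $\fp11$ set $X'\subseteq D\times\bn$, and quasi-order $D\times\bn$ by the first coordinate. Then $X'$ is a $\fp11$ chain in a PQO of class $\fd04$, and it contains a strictly increasing $\omi$-sequence. The proof of Theorem~\ref{main} is complete.\qed

\subsection{The Solovay model}\label{s:sol}

Let $o_{\rL}(\delta)$ be the rank $o$ of the zero sequence of length $\delta$. By induction on $\alpha\ge1$, and by GCH in $\rL$, we have $o_{\rL}(\delta)\ge1+\alpha$ iff $\delta$ is $\alpha$-Mahlo in $\rL$. (Here $1$-Mahlo means Mahlo.) For $\alpha=1$, the next lemma is the familiar connection between reshaping and Mahlo cardinals, which goes back to \cite{js}.

\begin{lemma}\label{mahlo}
Let $1\le\alpha<\omi$. Then $\M_\alpha$ implies $o_{\rL}(\omi)>\alpha$. In the Solovay model the converse holds too.
\end{lemma}

\begin{proof}
An easy induction shows that $o(a)\le o_{\rL}(\delta)$ for all $a\in2^\delta$. Suppose that $o_{\rL}(\omi)\le\alpha$, and take a club $E\subseteq\omi$ of limit ordinals on which $o_{\rL}<\alpha$. Choose $A$ so that, for each $\gamma\in E\cup\{0\}$, the block $A\res[\gamma,\gamma+\omega)$ codes a wellordering whose type is the next point of $E$. Then every limit $\delta\notin E$ is countable in $\rL[A\res\delta]$. So $o(A\res\delta)<\alpha$ for all $\delta<\omi$, and $\M_\alpha$ fails.

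Now let the universe be $\rL[G]$, as in Theorem~\ref{sol}, and let $A\in2^\Omega$. By the $\Omega$-chain condition, there is a club $E\in\rL$ of $\rL$-cardinals such that $A\res\delta\in\rL[G\res\delta]$ for all $\delta\in E$. Let $E'$ be the set of its limit points. We show by induction that $o_{\rL}(\delta)\le o(A\res\delta)$ for all $\delta\in E'$.

We may assume that $\delta$ is regular, hence inaccessible, in $\rL$. Then $\Coll(\omega,{<}\delta)$ has the $\delta$-chain condition in $\rL$. So $\delta$ is regular in $\rL[A\res\delta]$, and the club which witnesses the value of $o(A\res\delta)$ includes a constructible club contained in $E'$. On the latter we have $o_{\rL}(\gamma)\le o(A\res\gamma)<o(A\res\delta)$, which completes the induction.

If $o_{\rL}(\Omega)>\alpha$, then some $\delta\in E'$ has $o_{\rL}(\delta)\ge\alpha$, and hence $o(A\res\delta)\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
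By Lemma~\ref{mahlo}, $\M_1$ holds iff $\Omega$ is Mahlo in $\rL$, and all the principles $\M_\alpha$ hold iff $\Omega$ is hyper-Mahlo in $\rL$. The positive statements now follow from Lemma~\ref{union} and Theorem~\ref{pos}. The negative ones follow from the last sentence of Theorem~\ref{main}.
\end{proof}

\subsection{Remarks and corollaries}

\begin{corollary}\label{dom}
Let $\cle$ be eventual domination on $\bn$ or $\mathbb R^\omega$, or the reflexive closure of $\rg$ on positive sequences. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\M_1$;
\item[\rm(b)] every thin $\fs12$ set is hereditarily countably cofinal;
\item[\rm(c)] no $\fp11$ chain contains a strictly increasing $\omi$-sequence.
\end{enumerate}
In the Solovay model they hold iff $\Omega$ is Mahlo in $\rL$, and then {\rm(b)} extends to ROD sets.
\end{corollary}

\begin{proof}
These orders are $\fs02$ and $\fp03$ respectively. Apply Theorems \ref{main} and \ref{sol}, Example~\ref{ex2} and Lemma~\ref{mahlo}.
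\end{proof}

\begin{corollary}[of Theorem \ref{main} and Lemma \ref{mahlo}]
Over ZFC, the statements $\Her(\fp02)$, $\Her(\fp03)$ and $\Her(\fp04)$ are equiconsistent with the existence of an inaccessible, a Mahlo and a hyper-Mahlo cardinal, respectively.\qed
\end{corollary}

\begin{remark}
The last sentence of Theorem~\ref{main} does not extend to case (i), since a $\fp02$ PQO has no strictly increasing $\omi$-sequence at all. By \cite{k98}, a Borel PQO which has such a sequence also has a continuous preimage $R\subseteq2^\omega\times2^\omega$ with ${\le_0}\subseteq R\subseteq\mathsf E_0$. Here $\mathsf E_0$ is eventual equality, and $\le_0$ orders each $\mathsf E_0$-class by the last difference. Such an $R$ is dense and meager, so it is not $G_\delta$.
\end{remark}

\begin{remark}
Thin $\fs11$ sets are covered by countably many chains \cite{kl}. Our positive results cannot be strengthened in this way, even with non-definable chains and a $\fd02$ order.

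Work in the Solovay model. Consider sequences $z=\langle w_0,i_0,w_1,i_1,\dots\rangle$ with $w_n\in\bn$ and $i_n<2$. Let $z\prec z'$ if their first difference is at some $w_n$, and $w_n\lex w'_n$. This order is $\fd02$. For $B\in2^\Omega\cap\rL$, let $C_B$ be the chain of all $z$ in which every $w_n$ codes an ordinal $|w_n|$ and $i_n=B(|w_n|)$. The ordinal definable set $X=\bigcup_BC_B$ is thin, because a perfect antichain in it would have a ROD wellordering. So $X$ is hereditarily countably cofinal.

Suppose that $X$ is a union of chains $K_n$, $n<\omega$. Apply the Baire category theorem to $C_B$, with the product of discrete topologies. It gives $n$ and a position $s$ of even length in $C_B$ such that every position in $C_B$ extending $s$ extends to a point of $K_n$. The pair $(n,s)$ determines $B$, since otherwise $K_n$ would contain extensions of both $s^\frown\langle w,0\rangle$ and $s^\frown\langle w,1\rangle$ for some $w$. But there are only $\aleph_1$ such pairs, and $\aleph_2$ sequences $B$.
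\end{remark}

\end{document}
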